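\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi}).}

\def\id{\mathrm{id}}
\def\tr{\mathrm{Tr}}
\def\C{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\clo{\mathcal{O}}
\def\pt{\partial}
\def\bpt{\bar{\partial}}
\def\ddb{\pt\bpt}
\def\ud{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\eps{\varepsilon}
\def\hw{\widehat{\omega}}

\begin{document}

\title{\textbf{A Short Construction of the Fei-Huang-Picard Solutions to the Strominger System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The Strominger system \cite{hull,strominger} governs supersymmetric compactifications of the heterotic string in the presence of torsion. Its data are a compact complex 3-fold $X$ with a nowhere vanishing holomorphic $(3,0)$-form $\Omega$, a holomorphic vector bundle $E\to X$, and a constant $\alpha'$, which for us is positive. One looks for Hermitian metrics $\omega$ on $X$ and $h$ on $E$ satisfying, in the formulation of Li-Yau \cite{liyau},
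\begin{gather}
\label{hym}F\wedge\omega^2=0,\quad F^{0,2}=F^{2,0}=0,\\
\label{ac}i\ddb\omega=\frac{\alpha'}{4}\left(\tr(R\wedge R)-\tr(F\wedge F)\right),\\
\label{cb}\ud(\|\Omega\|_\omega\cdot\omega^2)=0.
\end{gather}
Here $R$ and $F$ are the Chern curvatures of $(T^{1,0}X,\omega)$ and $(E,h)$, and the traces are complex traces. We call (\ref{hym}) the Hermitian Yang-Mills equation, (\ref{ac}) the anomaly cancellation equation, and (\ref{cb}) the conformally balanced equation.

A Ricci-flat K\"ahler metric solves the system with $E=T^{1,0}X$ \cite{chsw}. Solutions on compact manifolds that carry no K\"ahler metric were first found by Fu-Yau \cite{fuyau}. Fei-Huang-Picard \cite{fhp} then obtained such solutions with infinitely many topological types and sets of Hodge numbers. They work on the generalized Calabi-Gray manifolds of \cite{fei2016}, which are fibered in hyperk\"ahler 4-manifolds over a Riemann surface.

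The proof in \cite{fhp} has two substantial inputs, and the later survey \cite{feisurvey} quotes both. The first is a formula for $\tr(R\wedge R)$. It comes from a long calculation in \cite{fei2016,fei2017}, where one writes down the differential equations for a local holomorphic frame, inverts the Gram matrix of that frame and differentiates. The second is the existence of triply periodic minimal surfaces of every genus $g\geq3$, due to Meeks \cite{meeks} and Traizet \cite{traizet}.

In this paper we give a short proof that needs neither input. We use an explicit unitary coframe, whose exterior derivative is given by the single equation (\ref{structure}). The Chern connection can be read off from this equation, and $\tr(R\wedge R)$ follows in a few lines. The minimal surfaces are replaced by double covers of an elliptic curve. Only textbook facts are assumed. The result can be summarized as follows; Theorem \ref{main} gives the whole family of solutions.

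\begin{thm}\label{intro}(Fei-Huang-Picard \cite{fhp})\\
Fix $\alpha'>0$, a compact hyperk\"ahler 4-manifold $M$, and a compact Riemann surface $\Sigma$ of genus $g\geq3$ carrying a basepoint-free theta characteristic $S$. Then there is a generalized Calabi-Gray manifold $p:X\to\Sigma$ with fiber $M$ which is a compact non-K\"ahler Calabi-Yau 3-fold, and on which (\ref{hym})--(\ref{cb}) has explicit smooth solutions with gauge bundle $E=\Omega_{X/\Sigma}\otimes p^*S$. When $M=T^4$, any flat Hermitian bundle can serve as $E$. Every genus $g\geq3$ occurs, and the manifolds $X$ realize infinitely many topological types and sets of Hodge numbers.
\end{thm}

The factor $p^*S$ is a correction. In \cite{fhp} the gauge bundle is stated to be the relative cotangent bundle $\Omega_{X/\Sigma}$ itself, but that bundle has negative degree and cannot satisfy (\ref{hym}) as written. We prove this in Subsection \ref{degree}. We also show there that our metrics do solve the system with $E=\Omega_{X/\Sigma}$ when (\ref{hym}) is read as the Hermitian-Einstein equation with nonzero slope.

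The manifolds, the ansatz, the form of the reduced equations and the hemisphere condition are all due to \cite{fei2016,fei2017,fhp}. Our coframe is a normalization of the standard $(1,0)$-forms on a twistor space \cite{hklr}, and moving frames have been used on twistor spaces before, for instance in \cite{fuzhou}. The transgression formula (\ref{bc}), which we reprove, goes back to Bott-Chern \cite{bottchern} and Deligne \cite{deligne}; see \cite[Section 4]{tamvakis}. Our contribution is to put these tools together into a direct proof.

\section{Reduction of the System in a Unitary Frame}

\subsection{A Coframe on Generalized Calabi-Gray Manifolds}\label{frame}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq3$ and $S$ a theta characteristic, with a fixed isomorphism $S^2\cong K_\Sigma$. Suppose that $s_1,s_2\in H^0(\Sigma,S)$ have no common zero. Such sections exist whenever $S$ is basepoint-free: take $s_1\neq0$, and then $s_2$ nonzero at the finitely many zeroes of $s_1$. The function $\zeta=s_2/s_1$ defines a map $\varphi:\Sigma\to\C\pp^1$ of degree $g-1$ with $\varphi^*\clo(2)\cong K_\Sigma$. Conversely, every such map arises this way, with $S=\varphi^*\clo(1)$. As in \cite{fhp}, we call $(\Sigma,\varphi)$ a \emph{vanishing spinorial pair}. We identify $\C\pp^1$ with the unit sphere, of area form $\omega_{FS}=2i(1+|\zeta|^2)^{-2}\ud\zeta\wedge\ud\bar\zeta$, and write
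\[\varphi=(\alpha,\beta,\gamma)=\frac{1}{1+|\zeta|^2}\left(1-|\zeta|^2,\ \zeta+\bar\zeta,\ i(\bar\zeta-\zeta)\right).\]

Given a local coordinate $z$ on $\Sigma$, choose a local frame $t$ of $S$ with $t^2=\ud z$. Write $s_1=at$ and $s_2=bt$, and set
\[\rho=|a|^2+|b|^2,\qquad\tau=\frac12(\pt-\bpt)\log\rho,\qquad\chi=\frac{a\,\ud b-b\,\ud a}{\rho}.\]
The form $\tau$ is imaginary and $\chi$ has type $(1,0)$. The metric $\hw=2i\rho^2\,\ud z\wedge\ud\bar z$ is independent of $z$, and its Gauss curvature $\kappa$ satisfies
\begin{equation}\label{kappa}
-\kappa\hw=2i\ddb\log\rho=2i\chi\wedge\bar\chi=\varphi^*\omega_{FS}.
\end{equation}
Thus $\kappa\leq0$, with equality precisely at the ramification points of $\varphi$. We put $L_\varphi=-\Delta+2\kappa$, where $\Delta u\cdot\hw=2i\ddb u$.

Now let $(M,g_M,I,J,K)$ be a compact hyperk\"ahler 4-manifold, with $IJK=-\id$ and K\"ahler forms $\omega_I,\omega_J,\omega_K$. Locally there is a column $\theta=(\theta^1,\theta^2)^T$ of $(1,0)$-forms for $I$ such that
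\[\omega_I=\frac i2\sum_j\theta^j\wedge\bar\theta^j,\qquad\omega_J+i\omega_K=\theta^1\wedge\theta^2.\]
The Levi-Civita connection preserves $I$ and these forms, so $\ud\theta=-A\wedge\theta$ with connection matrix $A$ in $\mathfrak{su}(2)$. The entries of $F_A=\ud A+A\wedge A$ are components of the Riemann tensor, so they have type $(1,1)$ for every parallel complex structure compatible with $g_M$. Type $(1,1)$ for $I$ gives $F_A\wedge(\omega_J\pm i\omega_K)=0$. Permuting $I,J,K$ cyclically, we get
\begin{equation}\label{asd}
F_A\wedge\omega_I=F_A\wedge\omega_J=F_A\wedge\omega_K=0.
\end{equation}

The \emph{generalized Calabi-Gray manifold} is $X=\Sigma\times M$ with the almost complex structure $j_\Sigma\oplus(\alpha I+\beta J+\gamma K)$. We write $p:X\to\Sigma$ for the projection, omit pullbacks of forms from the notation, and set
\[\omega'=\alpha\omega_I+\beta\omega_J+\gamma\omega_K.\]

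For a column $\xi$ of two 1-forms, let $\tilde\xi=(i\bar\xi^2,-i\bar\xi^1)^T$. This antilinear operation has square $-1$ and commutes with $SU(2)$. In particular $\ud\tilde\theta=-A\wedge\tilde\theta$. Our coframe is
\[\eta=\rho^{-1/2}(a\theta+b\tilde\theta),\qquad\text{so that}\qquad\tilde\eta=\rho^{-1/2}(\bar a\tilde\theta-\bar b\theta).\]
Write $\sigma=\eta^1\wedge\eta^2$. Expanding the products gives
\begin{equation}\label{forms}
\begin{gathered}
|\eta^1|^2+|\eta^2|^2=g_M,\qquad\frac i2\sum_j\eta^j\wedge\bar\eta^j=\omega',\\
\rho\sigma=-2ab\,\omega_I+(a^2-b^2)\,\omega_J+i(a^2+b^2)\,\omega_K.
\end{gathered}
\end{equation}
By the first line, $\eta$ is a unitary $(1,0)$-coframe for $\alpha I+\beta J+\gamma K$. So $\ud z,\eta^1,\eta^2$ span the $(1,0)$-forms of $X$, and $\tilde\eta$ has type $(0,1)$. Now differentiate $\eta$, and substitute $\theta=\rho^{-1/2}(\bar a\eta-b\tilde\eta)$ and $\tilde\theta=\rho^{-1/2}(\bar b\eta+a\tilde\eta)$ in the terms $\ud a\wedge\theta+\ud b\wedge\tilde\theta$. Since $\bar a\,\ud a+\bar b\,\ud b=\pt\rho$, we obtain the structure equation
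\begin{equation}\label{structure}
\ud\eta=(\tau-A)\wedge\eta+\chi\wedge\tilde\eta.
\end{equation}

Part (b) of the next proposition, and its use to rule out K\"ahler metrics, appear in \cite{fhp}; see also \cite{dlm,fei2016}.

\begin{prop}\label{basic}~
\begin{enumerate}
\item $X$ is a complex manifold, $p$ is holomorphic, and $\Omega=\rho\,\ud z\wedge\sigma$ is a globally defined, nowhere vanishing holomorphic $(3,0)$-form.
\item For every smooth function $u$ on $\Sigma$,
\begin{equation}\label{linear}
i\ddb(u\omega')=-\frac12(L_\varphi u)\,\hw\wedge\omega'.
\end{equation}
\item $X$ carries no K\"ahler metric.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Every term on the right of (\ref{structure}) has a factor of type $(1,0)$. So $\ud\eta$ has no $(0,2)$-part, and the almost complex structure is integrable. The map $p$ is holomorphic because $\ud z$ has type $(1,0)$. By (\ref{forms}),
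\[\Omega=-2s_1s_2\wedge\omega_I+(s_1^2-s_2^2)\wedge\omega_J+i(s_1^2+s_2^2)\wedge\omega_K,\]
where the products $s_js_k$ are holomorphic 1-forms on $\Sigma$. Hence the nowhere vanishing $(3,0)$-form $\Omega$ is global and closed, and therefore holomorphic.

(b) The matrix $\tau-A$ is skew-Hermitian with trace $2\tau$, so (\ref{forms}) and (\ref{structure}) give
\[\ud\omega'=\chi\wedge\bar\sigma+\bar\chi\wedge\sigma,\qquad\ud\sigma=2\tau\wedge\sigma-2\chi\wedge\omega'.\]
Thus $\bpt\omega'=\chi\wedge\bar\sigma$. Taking the $(2,2)$-part of its exterior derivative, we find
\[i\ddb\omega'=2i\chi\wedge\bar\chi\wedge\omega'=-\kappa\hw\wedge\omega'.\]
Both $\pt u$ and $\chi$ are multiples of $\ud z$, so the cross terms $\pt u\wedge\bpt\omega'$ and $\bpt u\wedge\pt\omega'$ vanish. Hence $i\ddb(u\omega')=(i\ddb u-\kappa u\hw)\wedge\omega'$, which is (\ref{linear}).

(c) For a K\"ahler form $\omega_1$, Stokes' theorem would give
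\[0=\int_X\omega_1\wedge i\ddb\omega'=\int_X(-\kappa)\,\omega_1\wedge\hw\wedge\omega'>0.\qedhere\]
\end{proof}

\subsection{Double Covers of Elliptic Curves}

We next produce vanishing spinorial pairs in every genus. The curves are bielliptic; theta characteristics on such curves are studied systematically in \cite{beauville}.

\begin{prop}\label{genus}~\\
For each $g\geq3$, some compact Riemann surface of genus $g$ has a basepoint-free theta characteristic.
\end{prop}

\begin{proof}
Let $C$ be an elliptic curve with flat coordinate $w$. The derivative $P=\wp^{(g-3)}$ of the Weierstrass function has a single pole, of order $g-1$, so it has degree $g-1$. Pick two distinct finite regular values $c_1,c_2$ of $P$, and let $\Sigma\to C$ be the double cover
\[y^2=\frac{P-c_1}{P-c_2}.\]
It is branched exactly over the $g-1$ simple zeroes and $g-1$ simple poles of the right side, so it is connected. The zero and pole divisors $D_0,D_\infty$ of $y$ on $\Sigma$ are reduced of degree $g-1$, and their sum is the ramification divisor. The pullback of $\ud w$ therefore has divisor $D_0+D_\infty\sim2D_\infty$, of degree $2g-2$. So $\Sigma$ has genus $g$ and $S=\clo(D_\infty)$ is a theta characteristic. Its sections $1$ and $y$ vanish on the disjoint divisors $D_\infty$ and $D_0$.
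\end{proof}

\subsection{Reduction of the Three Equations to the Base}\label{reduction}

For a smooth real function $f$ on $\Sigma$, consider the metric of \cite{fei2016,fhp},
\begin{equation}\label{ansatz}
\omega_f=e^{2f}\hw+e^f\omega'.
\end{equation}
It equals $\frac i2\sum_{j=0}^2\eps^j\wedge\bar\eps^j$ in the unitary coframe
\[\eps^0=2\rho e^f\ud z,\qquad\eps=(\eps^1,\eps^2)^T=e^{f/2}\eta.\]

We begin with (\ref{cb}). Since $\eps^0\wedge\eps^1\wedge\eps^2=2e^{2f}\Omega$, the norm $\|\Omega\|_{\omega_f}$ is a constant multiple of $e^{-2f}$. Moreover
\begin{equation}\label{square}
e^{-2f}\omega_f^2=2\vol_M+2e^f\hw\wedge\omega'.
\end{equation}
Each of $\omega_I,\omega_J,\omega_K$ is closed and is multiplied here by a 2-form on $\Sigma$, so (\ref{square}) is closed. Thus (\ref{cb}) holds for every $f$.

Next we treat (\ref{hym}), with $E=\Omega_{X/\Sigma}\otimes p^*S$ and $\Omega_{X/\Sigma}=\Omega^1_X/p^*K_\Sigma$. The two entries of
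\[v=\left[a\theta+b\tilde\theta\right]\otimes t=\left[\theta\otimes s_1+\tilde\theta\otimes s_2\right]\]
form a local frame of $E$, where brackets denote classes modulo $\ud z$. This frame does not depend on $z$, and a change of $\theta$ changes it by the same $SU(2)$-valued matrix. Declaring it orthonormal therefore defines a global metric $h$ on $E$. Since
\[\ud(a\theta+b\tilde\theta)\equiv-A\wedge(a\theta+b\tilde\theta)\pmod{\ud z},\]
we have $\bpt v=-A^{0,1}v$. As $A$ is skew-Hermitian, the Chern connection of $h$ is $\nabla v=-Av$. In other words, $E$ is the pullback of the $I$-holomorphic cotangent bundle of $M$ with its Levi-Civita connection, as in the twistor correspondence \cite{ahs}. Its curvature is $F=-F_A^T$, which has type $(1,1)$ because it is a Chern curvature. By (\ref{asd}) we have $F\wedge\omega'=0$, and so $F\wedge\omega_f^2=0$. Thus (\ref{hym}) holds for every $f$, and
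\begin{equation}\label{trF}
\tr F=0,\qquad\tr(F\wedge F)=\tr(F_A\wedge F_A).
\end{equation}

It remains to deal with (\ref{ac}), for which we need the curvature term.

\begin{prop}\label{curvature}~\\
The Chern curvature $R$ of $\omega_f$ satisfies
\[\tr(R\wedge R)=\tr(F_A\wedge F_A)-i\ddb\left(\kappa e^{-f}\omega'\right).\]
\end{prop}

\begin{proof}
Recall that in a unitary coframe, the Chern connection is the unique skew-Hermitian matrix $\Gamma$ of 1-forms whose torsion $\ud\eps^j+\sum_k\Gamma^j_k\wedge\eps^k$ has type $(2,0)$. Define a function $q$ by $\chi=q\eps^0$, and let
\[B=q\tilde\eps,\qquad\nu_0=(\pt-\bpt)(f+\log\rho),\qquad\nu_1=\frac12(\pt-\bpt)f-\tau.\]
The column $B$ has type $(0,1)$, so its conjugate transpose $B^*$ has type $(1,0)$. We claim that
\[\Gamma=\Gamma_0+N,\qquad\Gamma_0=\begin{pmatrix}\nu_0&0\\0&A+\nu_1\id\end{pmatrix},\qquad N=\begin{pmatrix}0&-B^*\\B&0\end{pmatrix}.\]
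This matrix is skew-Hermitian. Using (\ref{structure}) and $B\wedge\eps^0=-\chi\wedge\tilde\eps$, its torsion is
\[\ud\eps^0+\nu_0\wedge\eps^0-B^*\wedge\eps=-B^*\wedge\eps,\qquad\ud\eps+B\wedge\eps^0+(A+\nu_1\id)\wedge\eps=\pt f\wedge\eps.\]
Both expressions have type $(2,0)$, which proves the claim.

Let $D$ be the covariant exterior derivative of $\Gamma_0$ and $R_0=\mathrm{diag}(\ud\nu_0,\,F_A+\ud\nu_1\,\id)$ its curvature. The $\ud\nu_j$ are 2-forms on $\Sigma$, so their products vanish. Since $\tr F_A=0$, it follows that
\[\tr(R_0\wedge R_0)=\tr(F_A\wedge F_A).\]
In $R=R_0+N\wedge N+DN$, the first two terms are block diagonal and the last is off-diagonal. Also $\tr(N^4)=0$, because $N$ is a matrix of 1-forms. Using $D^2N=R_0\wedge N-N\wedge R_0$, we get
\[\tr(R\wedge R)-\tr(R_0\wedge R_0)=\tr(DN\wedge DN)+2\tr(R_0\wedge N\wedge N)=\ud\,\tr(N\wedge DN).\]
Now $DB$ and $-DB^*$ are the off-diagonal blocks of $R$, so they have type $(1,1)$. Splitting $\ud(B^*\wedge B)$ into types gives $\pt(B^*\wedge B)=-B^*\wedge DB$ and $\bpt(B^*\wedge B)=DB^*\wedge B$. Therefore
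\[\tr(N\wedge DN)=-B^*\wedge DB-DB^*\wedge B=(\pt-\bpt)(B^*\wedge B),\]
and hence
\begin{equation}\label{bc}
\tr(R\wedge R)=\tr(R_0\wedge R_0)-2\ddb(B^*\wedge B).
\end{equation}
Finally, (\ref{kappa}) says that $4|q|^2e^{2f}=-\kappa$, so
\[B^*\wedge B=|q|^2\left(\eps^1\wedge\bar\eps^1+\eps^2\wedge\bar\eps^2\right)=-2i|q|^2e^f\omega'=\frac i2\kappa e^{-f}\omega'.\qedhere\]
\end{proof}

The form $e^{2f}\hw$ is closed, so $i\ddb\omega_f=i\ddb(e^f\omega')$. By (\ref{trF}) and Proposition \ref{curvature}, equation (\ref{ac}) becomes
\[i\ddb\left(\left(e^f+\frac{\alpha'}{4}\kappa e^{-f}\right)\omega'\right)=0.\]
In view of (\ref{linear}), the triple $(\omega_f,E,h)$ solves (\ref{hym})--(\ref{cb}) if and only if
\begin{equation}\label{reduced}
u=e^f+\frac{\alpha'}{4}\kappa e^{-f}\quad\text{satisfies}\quad L_\varphi u=0.
\end{equation}

\begin{rmk}~\\
The reduced equation in \cite{fhp} has $\alpha'/2$ where (\ref{reduced}) has $\alpha'/4$. One obtains $\alpha'/2$ by doubling the traces in (\ref{ac}), for example by taking them on the underlying real bundles. The difference amounts to rescaling the arbitrary positive constant $\alpha'$.
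\end{rmk}

\subsection{Solutions in Every Genus}

Following \cite{fhp}, we say that $(\Sigma,\varphi)$ satisfies the \emph{hemisphere condition} if some open hemisphere contains all the branch values of $\varphi$. Let
\[\mathcal D=\{u\in\ker L_\varphi:u>0\text{ at every ramification point of }\varphi\}.\]
There are finitely many ramification points, so $\mathcal D$ is an open convex cone in $\ker L_\varphi$. We can now prove the main result, which contains Theorem \ref{intro}.

\begin{thm}\label{main}~\\
Fix $\alpha'>0$ and a compact hyperk\"ahler 4-manifold $M$. Let $X$ be the compact non-K\"ahler Calabi-Yau 3-fold associated to a vanishing spinorial pair $(\Sigma,\varphi)$.
\begin{enumerate}
\item For each $u\in\mathcal D$, the metric $\omega_f$ with
\begin{equation}\label{root}
e^f=\frac12\left(u+\sqrt{u^2-\alpha'\kappa}\right)
\end{equation}
is smooth and solves (\ref{hym})--(\ref{cb}) with gauge bundle $(\Omega_{X/\Sigma}\otimes p^*S,h)$. If $M=T^4$, it also solves the system with any flat Hermitian gauge bundle.
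\item Under the hemisphere condition, these solutions form a family of real dimension $\dim\ker L_\varphi\geq3$.
\item For any basepoint-free theta characteristic $S$, the sections $s_1,s_2$ can be chosen so that the hemisphere condition holds.
\item There are solutions in every genus $g\geq3$. The underlying manifolds have infinitely many topological types and infinitely many sets of Hodge numbers.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Where $\kappa<0$ we have $\sqrt{u^2-\alpha'\kappa}>|u|$, and where $\kappa=0$ we have $u>0$. So both the radicand and the right side of (\ref{root}) are positive everywhere, and $f$ is smooth. Since (\ref{root}) is a root of $x^2-ux+\alpha'\kappa/4=0$, condition (\ref{reduced}) holds. A hyperk\"ahler metric on $T^4$ is flat. In that case $F_A=0$, and the argument applies to any gauge bundle with $F=0$.

(b) A linear function $\ell$ on the unit sphere satisfies $i\ddb\ell=-\ell\,\omega_{FS}$. Pulling back and using (\ref{kappa}), we see that $\alpha,\beta,\gamma\in\ker L_\varphi$. These functions are linearly independent because $\varphi$ is onto. The hemisphere condition says that some linear combination of them lies in $\mathcal D$. Thus $\mathcal D$ is a nonempty open subset of $\ker L_\varphi$. Distinct $u$ give distinct metrics, since (\ref{reduced}) recovers $u$ from $f$.

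(c) After a linear change of $s_1,s_2$, the point $\infty$ is not a branch value. Replacing $s_2$ by a small nonzero multiple then moves all the branch values into the hemisphere $|\zeta|<1$, where $\alpha>0$. In particular, one may then take $u=\alpha$ in (\ref{root}).

(d) Existence follows from Proposition \ref{genus} together with (a)--(c). We have $b_1(X)=2g+b_1(M)$. Also $h^{1,0}(X)\geq g$, since holomorphic 1-forms on $\Sigma$ pull back injectively to $X$. Both numbers are unbounded as $g\to\infty$.
\end{proof}

\subsection{The Untwisted Relative Cotangent Bundle}\label{degree}

We close by explaining what holds for $\Omega_{X/\Sigma}$ itself.

\begin{prop}\label{untwisted}~
\begin{enumerate}
\item Let $\omega_f$ be any of the solutions in Theorem \ref{main}. Then $\Omega_{X/\Sigma}$ has a Hermitian metric whose curvature $F'$ satisfies (\ref{ac}) and the Hermitian-Einstein equation
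\[iF'\wedge\omega_f^2=-\frac c3\,\omega_f^3\cdot\id,\qquad c=\frac{2\pi(g-1)}{\int_\Sigma e^{2f}\hw}.\]
\item If $\omega$ is any Hermitian metric on $X$ satisfying (\ref{cb}), then no Hermitian metric on $\Omega_{X/\Sigma}$ has curvature $F'$ with $F'\wedge\omega^2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\deg S=g-1$, solving a Poisson equation on $\Sigma$ gives a metric on $S$ with curvature $iF_S=c\,e^{2f}\hw$. The induced metric on $\Omega_{X/\Sigma}=E\otimes p^*S^{-1}$ has $F'=F-F_S\,\id$. From $\tr F=0$ and $F_S\wedge F_S=0$ we get $\tr(F'\wedge F')=\tr(F\wedge F)$, so (\ref{ac}) still holds. The displayed equation follows from $F\wedge\omega_f^2=0$ and $3e^{2f}\hw\wedge\omega_f^2=\omega_f^3$.

(b) As $K_X$ is trivial, $\det\Omega_{X/\Sigma}\cong p^*K_\Sigma^{-1}$. So for any metric on $\Omega_{X/\Sigma}$ we have $i\tr F'=\kappa\hw+i\ddb\psi$ for some function $\psi$ on $X$. By (\ref{cb}) and Stokes' theorem,
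\[\int_Xi\tr F'\wedge\|\Omega\|_\omega\,\omega^2=\int_X\kappa\,\|\Omega\|_\omega\,\hw\wedge\omega^2<0.\qedhere\]
\end{proof}

\begin{rmk}~\\
For (\ref{hym}), the paper \cite{fhp} refers to the noncompact models of \cite{fei2017}, which are fibered over $\C\subset\C\pp^1$. There the natural metric on the relative cotangent bundle is rescaled by a power of $1+|\zeta|^2$. Over a compact base this factor is a metric on a line bundle and no longer a function, which accounts for the twist by $S$. The survey \cite{feisurvey} observes that $\Omega_{X/\Sigma}$ has structure group $U(2)$, and mentions that it can be upgraded to an $SU(N)$-bundle solving the system.
\end{rmk}

\end{document}
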